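\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Multi-dimensional Gaussian fluctuations on the\\ Poisson space, without product formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the multi-dimensional central limit theorem of Peccati and Zheng for Poisson multiple integrals, including its rate of convergence. The Poincar\'e inequality bounds the fluctuations of a contraction of Malliavin derivatives by three contractions of derivatives of higher order. On a Wiener chaos this recursion terminates, and it controls both error terms of the normal approximation. No product formula, Stein equation or regularity assumption on the kernels is needed. The two general inequalities of Peccati and Zheng are also proved, by a single interpolation.
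\end{abstract}

\tableofcontents

\section{Introduction}

Let $\hat N$ be a compensated Poisson measure on a measurable space $(Z,\mathcal Z)$, with $\sigma$-finite control $\mu$. Consider a vector $F=(F_1,\dots,F_d)$ of centered functionals of $\hat N$, and a centered Gaussian vector $X$ with covariance matrix $C$. Peccati and Zheng \cite{PZ} bounded two distances between the laws of $F$ and $X$ in terms of Malliavin operators (Theorems 3.3 and 4.2 there). They deduced that a sequence of vectors of multiple integrals is asymptotically Gaussian whenever the covariances converge and certain contractions of each kernel with itself tend to zero. This central limit theorem (CLT) is Theorem 5.7 in the arXiv version of \cite{PZ}, whose numbering we follow.

The present paper proves these three results in two steps.

\medskip
\noindent{\bf (I)} One interpolation between $F$ and $X$ gives both general inequalities (Theorem \ref{T:general}). Their right-hand sides consist of a covariance term and a third moment term.

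\medskip
\noindent{\bf (II)} For multiple integrals, both terms are controlled by random contractions $D^aF_i\star_r^lD^bF_j$ of iterated derivatives. A further derivative falls on the first factor, on the second, or on both, and each case gives another random contraction. The mean of a random contraction is a multiple of a contraction of the kernels. The Poincar\'e inequality therefore bounds all of them, by induction (Proposition \ref{P:main}). The CLT follows with its rate, and without Assumptions A, B and C of \cite{PZ} (Theorem \ref{T:CLT}).

\medskip
The main simplification is in step {\bf (II)}. The earlier proofs known to us rely on the chaos expansion of a product of multiple integrals. In \cite{PZ}, the product formula is applied at each point of $Z$, its terms are regrouped by order and integrated under Assumptions A--C, and the third moment term is handled by a separate estimate from \cite{PSTU}. A later proof, which already dispenses with these assumptions, combines two papers. D\"obler, Vidotto and Zheng \cite{DVZ} prove a multivariate fourth moment theorem by exchangeable pairs and spectral inequalities, and D\"obler and Peccati \cite[Section 3]{DP} express the fourth moments through contractions by means of a general product formula. See also \cite{BCD} for contraction bounds derived from fourth moments in a Hilbert space setting. Our argument uses only the four basic facts (\ref{iso})--(\ref{poinc}) about the Poisson space.

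The closest precedent for {\bf (II)} lies inside the proofs of the product formula. Last \cite[Section 6]{Last} uses the Poincar\'e inequality to show that a product of multiple integrals is square-integrable. D\"obler and Peccati \cite[Section 5]{DP} iterate it for the same purpose, and then compute the chaos kernels from the three-term product rule; see also \cite{CP}. Our observation is that this preliminary iteration, applied directly to the error terms, already gives the estimate required for the CLT. Applying the Poincar\'e inequality \emph{once} to the covariance term is the idea behind second order Poincar\'e inequalities \cite{NPR,LPS,SY,Tr}, and random contractions appear in this role in \cite{NPR}. Step {\bf (I)} is a shorter arrangement of known ideas: the interpolation and Taylor expansion of \cite{PSTU,PZ}, and the Gaussian integration by parts used for Stein's equation in \cite{CM,Meckes}.

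Section 2 fixes the notation. Sections 3 and 4 carry out steps {\bf (I)} and {\bf (II)}. Section 5 illustrates the argument on double integrals, and an Appendix recalls the Malliavin operators.

\section{Preliminaries}

\subsection{Poisson measures and Malliavin operators}

We realize $\hat N$ on the canonical space $(\Omega,\mathcal F,\p)$ of point configurations. The norm of $L^2(\mu^k)$ is written $\|\cdot\|$ for every $k$, with $L^2(\mu^0)=\R$, and $L^2_s(\mu^k)$ is the subspace of symmetric functions. For a random function $W$ on $Z^k$, we set
\[
\nn{W}=\Big(\E\int_{Z^k}W^2\,d\mu^k\Big)^{1/2}\in[0,\infty].
\]
For a random variable $H$, let $D_zH(\omega)=H(\omega+\delta_z)-H(\omega)$. The iterated difference $D^aH=D_{z_1}\cdots D_{z_a}H$ is a symmetric, jointly measurable random function on $Z^a$. The class $\dom D$ consists of those $H\in L^2(\p)$ with $\nn{DH}<\infty$. We write $I_p$ for the multiple Wiener-It\^o integral of order $p$, and $L^{-1}$ for the pseudo-inverse of the Ornstein-Uhlenbeck generator. Thus $L^{-1}I_p(f)=-I_p(f)/p$ for $p\ge1$.

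The following facts are standard (see the Appendix). For $f\in L^2_s(\mu^p)$ and $g\in L^2_s(\mu^q)$, with $p,q\ge0$,
\begin{align}
\E[I_p(f)I_q(g)]&=\1_{(p=q)}\,p!\,\langle f,g\rangle, \label{iso}\\
D^a_{z_1,\dots,z_a}I_p(f)&=\frac{p!}{(p-a)!}\,I_{p-a}\big(f(z_1,\dots,z_a,\cdot)\big)\quad\text{a.e., for }a\le p,\label{der}
\end{align}
while $D^aI_p(f)=0$ for $a>p$. For $H\in\dom D$ and centered $G\in L^2(\p)$,
\begin{equation}\label{ibp}
\E[HG]=\E\langle DH,-DL^{-1}G\rangle_{L^2(\mu)}.
\end{equation}
Finally, every $H\in L^1(\p)$ satisfies the {\bf Poincar\'e inequality}
\begin{equation}\label{poinc}
\E[(H-\E H)^2]\le\E\int_Z(D_zH)^2\,\mu(dz),
\end{equation}
where both sides may be infinite.

\subsection{Star contractions}

For $f\in L^2_s(\mu^p)$, $g\in L^2_s(\mu^q)$ and $0\le l\le r\le p\wedge q$, set
\[
f\star_r^lg\,(w,x,y)=\int_{Z^l}f(v,w,x)\,g(v,w,y)\,\mu^l(dv),\qquad w\in Z^{r-l},\ x\in Z^{p-r},\ y\in Z^{q-r},
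\]
with no integration if $l=0$. This is a function of $p+q-r-l$ variables. By the Cauchy-Schwarz inequality, the integral converges absolutely for almost every $(w,x,y)$. We give it the value $0$ elsewhere. Its norm may be infinite, and we agree that $0\cdot\infty=0$.

The next lemma is essentially \cite[Lemma 2.9]{PZ}. Its proof needs no additional assumption.

\begin{lemma}\label{L:HS}
One has $\|f\star_r^lf\|=\|f\star_{p-l}^{p-r}f\|$ and $\|f\star_r^lg\|^2\le\|f\star_r^lf\|\,\|g\star_r^lg\|$.
\end{lemma}

\begin{proof}
For almost every $w$, the kernels $f(\cdot,w,\cdot)$ and $g(\cdot,w,\cdot)$ define Hilbert-Schmidt operators $A$ and $B$ from $L^2(\mu^l)$ into $L^2(\mu^{p-r})$ and $L^2(\mu^{q-r})$. At this $w$, the functions $f\star_r^lg$, $f\star_r^lf$ and $f\star_{p-l}^{p-r}f$ are the kernels of $AB^*$, $AA^*$ and $A^*A$. Now $\|AA^*\|_{H.S.}=\|A^*A\|_{H.S.}$, and
\[
\|AB^*\|_{H.S.}^2=\langle A^*A,B^*B\rangle_{H.S.}\le\|AA^*\|_{H.S.}\|BB^*\|_{H.S.}.
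\]
Integrate in $w$, using the Cauchy-Schwarz inequality for the second claim.
\end{proof}

\begin{definition}
For $p,q\ge1$, let
\[
\kappa(f,g)=\max\big\{\|f\star_r^lg\|:\ 1\le r\le p\wedge q,\ \ 0\le l\le r,\ \ r+l<p+q\big\},\qquad \kappa(f)=\kappa(f,f).
\]
The last constraint says that at least one variable is left. It only excludes the scalar product $f\star_p^pg$ when $p=q$.
\end{definition}

Lemma \ref{L:HS}, together with $f\star_p^pf=\|f\|^2$, gives
\begin{equation}\label{mixed}
\kappa(f,g)^2\le\kappa(f)\,\kappa(g)\quad\text{if }p=q,\qquad
\kappa(f,g)^2\le\big(\kappa(f)\vee\|f\|^2\big)\,\kappa(g)\quad\text{if }p<q.
\end{equation}

\subsection{Distances between random vectors}

For $h:\R^d\to\R$, let $\|h''\|_\infty$ and $\|h'''\|_\infty$ be the largest supremum norm of a partial derivative of order two and three, respectively. As in \cite{PZ}, $d_2(F,X)$ and $d_3(F,X)$ denote the supremum of $|\E h(F)-\E h(X)|$ over the following test functions:
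\begin{itemize}
\item for $d_2$, those $h\in C^2(\R^d)$ with $\|\nabla h\|_{\R^d}\le1$ and $\|\Hess h\|_{op}\le1$ everywhere;
\item for $d_3$, those $h\in C^3(\R^d)$ with $\|h''\|_\infty\le1$ and $\|h'''\|_\infty\le1$.
\end{itemize}
Both classes contain a nonzero multiple of each function $\cos\langle u,\cdot\rangle$ and $\sin\langle u,\cdot\rangle$. Convergence in either distance therefore implies convergence in law.

\section{Upper bounds obtained by a single interpolation}

Let $C$ be a $d\times d$ covariance matrix, and let $F_1,\dots,F_d\in\dom D$ be centered. Put $\Gamma(i,j)=\langle DF_i,-DL^{-1}F_j\rangle_{L^2(\mu)}$. The two error terms are
\[
\Delta=\sqrt{\E\|C-\Gamma\|^2_{H.S.}},\qquad
R=\int_Z\E\Big[\Big(\sum_{i=1}^d|D_zF_i|\Big)^2\sum_{j=1}^d|D_zL^{-1}F_j|\Big]\mu(dz).
\]

\begin{theorem}[General inequalities]\label{T:general}
Let $X\sim\mathcal N_d(0,C)$. Then
\begin{equation}\label{d3}
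d_3(F,X)\le\frac d2\,\Delta+\frac16\,R.
\end{equation}
If $C$ is positive definite, then also
\begin{equation}\label{d2}
d_2(F,X)\le\|C^{-1}\|_{op}^{1/2}\Big(\Delta+\frac{\sqrt{2\pi}}8\,R\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\Delta$ and $R$ are finite and that $X$ is independent of $F$. Let $h$ be a test function for either distance. For $t\in[0,1]$, set $u=\sqrt{1-t^2}$ and $\phi_t(x)=\E h(tx+uX)$. The map $t\mapsto\E\phi_t(F)$ is continuous and goes from $\E h(X)$ to $\E h(F)$. On $(0,1)$, the Gaussian identity $\E[X_j\psi(X)]=\sum_kC(j,k)\E[\partial_k\psi(X)]$ gives
\[
\frac{d}{dt}\E\phi_t(F)=\E\Big\langle\nabla h(tF+uX),F-\frac tuX\Big\rangle
=\frac1t\,\E\big[\langle F,\nabla\phi_t(F)\rangle-\langle C,\Hess\phi_t(F)\rangle_{H.S.}\big].
\]
We check below that $\phi_t$ is of class $C^3$, with bounded second and third derivatives. Hence $\partial_j\phi_t$ is Lipschitz, so that $\partial_j\phi_t(F)\in\dom D$. By Taylor's formula,
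\[
\Big|D_z\big(\partial_j\phi_t(F)\big)-\sum_i\partial_{ij}\phi_t(F)D_zF_i\Big|\le\frac12\|\phi_t'''\|_\infty\Big(\sum_i|D_zF_i|\Big)^2.
\]
By (\ref{ibp}), $\E\langle F,\nabla\phi_t(F)\rangle$ thus differs from $\E\langle\Gamma,\Hess\phi_t(F)\rangle_{H.S.}$ by at most $\frac12\|\phi_t'''\|_\infty R$. Consequently,
\begin{equation}\label{master}
|\E h(F)-\E h(X)|\le\int_0^1\Big(\Delta\sup_x\|\Hess\phi_t(x)\|_{H.S.}+\frac R2\,\|\phi_t'''\|_\infty\Big)\frac{dt}t.
\end{equation}

For $d_3$, differentiation under the expectation gives $\|\Hess\phi_t\|_{H.S.}\le d\,t^2$ and $\|\phi_t'''\|_\infty\le t^3$. This proves (\ref{d3}).

For $d_2$, put $\xi=C^{-1}X\sim\mathcal N_d(0,C^{-1})$ and $c=\|C^{-1}\|_{op}^{1/2}$. The Gaussian identity, followed by one more differentiation in $x$, gives
\[
\partial_{ij}\phi_t(x)=\frac{t^2}u\,\E[\xi_j\,\partial_ih(tx+uX)],\qquad
\partial_{ijk}\phi_t(x)=\frac{t^3}u\,\E[\xi_j\,\partial_{ik}h(tx+uX)].
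\]
For every matrix $A$, we have $|\E\langle\nabla h(tx+uX),A\xi\rangle|\le\E\|A\xi\|_{\R^d}\le c\|A\|_{H.S.}$. Also $\E|\xi_j|\le c\sqrt{2/\pi}$. Therefore $\|\Hess\phi_t\|_{H.S.}\le c\,t^2/u$ and $\|\phi_t'''\|_\infty\le c\sqrt{2/\pi}\;t^3/u$. Since $\int_0^1(t/u)\,dt=1$ and $\int_0^1(t^2/u)\,dt=\pi/4$, inequality (\ref{d2}) follows from (\ref{master}).
\end{proof}

\begin{remark}
\begin{enumerate}
\item In \cite[Theorem 3.3]{PZ}, the coefficients of $\Delta$ and $\frac{\sqrt{2\pi}}8R$ are $\|C^{-1}\|_{op}\|C\|_{op}^{1/2}$ and $\|C^{-1}\|_{op}^{3/2}\|C\|_{op}$. Since $\|C^{-1}\|_{op}\|C\|_{op}\ge1$, that theorem follows from (\ref{d2}). The better dependence on $C$ is familiar from \cite{Meckes,DVZ}.
\item Inequality (\ref{d3}) is \cite[Theorem 4.2]{PZ}, with $1/6$ in place of $1/4$. The arXiv version prints $1/2$ for the coefficient of $\Delta$, but the argument given there yields $d/2$, and this cannot be lowered. Indeed, take $F=0$, $C(i,j)=1$ for all $i,j$, and $h(x)=\frac12(\sum_ix_i)^2$. Then $R=0$, $\Delta=d$ and $\E h(X)-\E h(F)=d^2/2$.
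\end{enumerate}
\end{remark}

\section{CLTs for Poisson multiple integrals}

\subsection{A recursion for random contractions}

The following statement handles $\Delta$ and $R$ at the same time.

\begin{proposition}\label{P:main}
Let $F=I_p(f)$ and $G=I_q(g)$, where $p,q\ge1$, $f\in L^2_s(\mu^p)$ and $g\in L^2_s(\mu^q)$. Then both
\[
\sqrt{\Var\,\langle DF,DG\rangle_{L^2(\mu)}}\qquad\text{and}\qquad\Big(\E\int_Z(D_zF)^2(D_zG)^2\,\mu(dz)\Big)^{1/2}
\]
are at most $3^{p+q-2}\,p!\,q!\,\kappa(f,g)$.
\end{proposition}

\begin{proof}
We may assume that $\gamma=p!\,q!\,\kappa(f,g)$ is finite. Fix $l\in\{0,1\}$, and for $1\le r\le a\wedge b$ set
\[
W_{a,b,r}=D^aF\star_r^lD^bG.
\]
This random function has $a+b-r-l$ variables, and it vanishes if $a>p$ or $b>q$. The two quantities to be bounded are $\nn{W_{1,1,1}-\E W_{1,1,1}}$ for $l=1$, and $\nn{W_{1,1,1}}$ for $l=0$.

By definition, $W_{a,b,r}(w,x,y)=\langle U,V\rangle_{L^2(\mu^l)}$, where $U=D^aF(\cdot,w,x)$ and $V=D^bG(\cdot,w,y)$. By (\ref{iso}) and (\ref{der}), the norms $\nn U$, $\nn V$, $\nn{DU}$ and $\nn{DV}$ are finite for almost every $(w,x,y)$. For such a point, $\langle U,V\rangle$ is integrable, and Fubini's theorem and the expansion below are justified.

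\smallskip
\emph{Means.} By (\ref{iso}) and (\ref{der}), $\E W_{a,b,r}=0$ unless $p-a$ and $q-b$ equal the same integer $m\ge0$. In that case,
\begin{equation}\label{mean}
\E W_{a,b,r}=\frac{p!\,q!}{m!}\;f\star_{r+m}^{l+m}g.
\end{equation}
In particular, $\|\E W_{a,b,r}\|\le\gamma$ whenever $W_{a,b,r}$ has at least one variable.

\smallskip
\emph{Fluctuations.} Expanding $\langle U+D_zU,V+D_zV\rangle$, we get, for almost every $(\omega,z)$,
\begin{equation}\label{leibniz}
D_z\langle U,V\rangle=\langle D_zU,V\rangle+\langle U,D_zV\rangle+\langle D_zU,D_zV\rangle.
\end{equation}
As functions of $(z,w,x,y)$, the three terms are $W_{a+1,b,r}$, $W_{a,b+1,r}$ and $W_{a+1,b+1,r+1}$, up to the order of the variables: the new point $z$ joins $x$, $y$ or $w$, respectively. Apply (\ref{poinc}) to $\langle U,V\rangle$ and integrate in $(w,x,y)$. The triangle inequality then gives
\begin{equation}\label{rec}
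\nn{W_{a,b,r}-\E W_{a,b,r}}\le\nn{W_{a+1,b,r}}+\nn{W_{a,b+1,r}}+\nn{W_{a+1,b+1,r+1}}.
\end{equation}

\smallskip
\emph{Induction.} We claim that, for $a\le p$ and $b\le q$,
\[
\nn{W_{a,b,r}-\E W_{a,b,r}}\le(3^n-1)\gamma,\qquad\text{where }n=p+q-a-b.
\]
If $n=0$, then $W_{a,b,r}$ is deterministic. Let $n\ge1$. Each function on the right of (\ref{rec}) has at least one variable, so its mean has norm at most $\gamma$. By induction, the first two terms are at most $3^{n-1}\gamma$ each. The third is at most $3^{n-2}\gamma$, and it is zero if $n=1$. The sum is at most $(3^n-1)\gamma$, as claimed.

To conclude, take $a=b=r=1$, and add $\|\E W_{1,1,1}\|\le\gamma$ in the case $l=0$.
\end{proof}

\subsection{The central limit theorem and its rate}

\begin{theorem}[CLT for vectors of multiple integrals]\label{T:CLT}
Fix integers $q_1,\dots,q_d\ge1$, and let $X\sim\mathcal N_d(0,C)$, with $C$ nonnegative definite. For $n\ge1$, let $f_i^{(n)}\in L^2_s(\mu^{q_i})$ and
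\[
F^{(n)}=\big(I_{q_1}(f_1^{(n)}),\dots,I_{q_d}(f_d^{(n)})\big).
\]
Suppose that the covariance matrix $K_n$ of $F^{(n)}$ converges to $C$, and that for each $i$:
\begin{enumerate}
\item $\|f_i^{(n)}\star_r^lf_i^{(n)}\|\to0$ for $r=1,\dots,q_i$ and $l=1,\dots,r\wedge(q_i-1)$;
\item $\int_{Z^{q_i}}(f_i^{(n)})^4\,d\mu^{q_i}\to0$.
\end{enumerate}
Then $d_3(F^{(n)},X)\to0$, and hence $F^{(n)}$ converges in law to $X$. If $C$ is positive definite, then also $d_2(F^{(n)},X)\to0$.

More precisely, let $q=\max_iq_i$, $q_*=\min_iq_i$ and $M=9^{q-1}(q!)^2$. For each $n$, the error terms in (\ref{d3}) and (\ref{d2}) satisfy
\begin{align}
\Delta^2&\le\|C-K_n\|_{H.S.}^2+M^2\sum_{i,j=1}^d\kappa\big(f_i^{(n)},f_j^{(n)}\big)^2,\label{rate1}\\
R&\le\frac{d^2M}{q_*}\sum_{i=1}^d\sqrt{q_iK_n(i,i)}\;\kappa\big(f_i^{(n)}\big),\label{rate2}
\end{align}
and the mixed terms in (\ref{rate1}) are bounded by (\ref{mixed}).
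\end{theorem}

\begin{proof}
We drop the index $n$. Here $\Gamma(i,j)=\langle DF_i,DF_j\rangle/q_j$, and its mean is $K(i,j)$ by (\ref{ibp}). The first bound of Proposition \ref{P:main} therefore gives (\ref{rate1}). By the H\"older and Cauchy-Schwarz inequalities,
\[
R\le\frac{d^2}{q_*}\sum_i\E\int_Z|D_zF_i|^3\,\mu(dz)\le\frac{d^2}{q_*}\sum_i\nn{DF_i}\;\nn{(DF_i)^2}.
\]
Since $\nn{DF_i}^2=q_iK(i,i)$, the second bound of Proposition \ref{P:main} gives (\ref{rate2}).

Conditions 1 and 2 imply that $\kappa(f_i)\to0$. Indeed, Condition 1 covers the contractions with $l\ge1$. It also covers those with $l=0$ and $r<q_i$, because $\|f_i\star_r^0f_i\|=\|f_i\star_{q_i}^{q_i-r}f_i\|$ by Lemma \ref{L:HS}. Condition 2 covers $l=0$ and $r=q_i$. The norms $\|f_i\|^2=K(i,i)/q_i!$ are bounded, so $\kappa(f_i,f_j)\to0$ by (\ref{mixed}). Thus $\Delta\to0$ and $R\to0$, and Theorem \ref{T:general} applies.
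\end{proof}

\begin{remark}[Sharper constants]
The bounds (\ref{rate1}) and (\ref{rate2}) have the same order in the contraction norms as those of \cite[Propositions 5.5 and 5.6]{PZ}, with a cruder constant. The finer coefficients are not needed above, but they can be recovered by the counting argument of \cite{DP}.

Suppose that $\kappa(f,g)<\infty$. Then $W=W_{1,1,1}$ is square-integrable by Proposition \ref{P:main}, and (\ref{fock}) gives $\nn W^2=\sum_{k\ge0}\|\E D^kW\|^2/k!$. Apply (\ref{leibniz}) $k$ times. There are $k!/(i!\,j!\,c!)$ terms in which $i$ points fall on $F$ alone, $j$ on $G$ alone and $c$ on both. By (\ref{mean}), they are centered unless $(i,j,c)=(p-t,q-t,t-s)$ for some $1\le s\le t\le p\wedge q$, and then $m=s-1$. Hence
\[
\frac{\E D^kW}{k!}=\sum_{\substack{1\le s\le t\le p\wedge q\\ s+t=p+q-k}}\alpha_{s,t}\;\widetilde{f\star_t^{s-1+l}g},\qquad
\alpha_{s,t}=\frac{p!\,q!}{(p-t)!\,(q-t)!\,(t-s)!\,(s-1)!},
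\]
where the tilde is symmetrization in the $k$ new variables. For $l=1$, this gives the variance formula underlying \cite[Proposition 5.5]{PZ}. For $l=0$ and $g=f$, the triangle inequality and Lemma \ref{L:HS} give
\[
\nn{(DF)^2}\le\sum_{1\le s\le t\le p}\sqrt{(2p-s-t)!}\;\alpha_{s,t}\,\|f\star_{p-s+1}^{p-t}f\|.
\]
Inserted in the above estimate of $R$, this is \cite[Proposition 5.6]{PZ}.
\end{remark}

\section{Examples}

\noindent{\bf Example 1 (The recursion for double integrals).} Let $p=q=2$. Then $W_{2,2,r}=4f\star_r^lg$. The functions $W_{2,1,1}$ and $W_{1,2,1}$ are centered, so by (\ref{rec}) each has norm at most $4\|f\star_1^lg\|$. A second use of (\ref{rec}) gives
\[
\nn{W_{1,1,1}-\E W_{1,1,1}}\le8\|f\star_1^lg\|+4\|f\star_2^lg\|.
\]
Taking $l=1$, and then $l=0$ with $g=f$, we obtain
\[
\sqrt{\Var\,\langle DF,DG\rangle}\le8\|f\star_1^1g\|+4\|f\star_2^1g\|,\qquad
\nn{(DF)^2}\le12\|f\star_2^1f\|+4\|f\|_{L^4(\mu^2)}^2.
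\]

\medskip
\noindent{\bf Example 2 (Kernels violating Assumption C).} Let $\mu$ be Lebesgue measure on $\R$. Choose disjoint intervals $B_{j,k}$, $j,k\ge1$, of length $k^{-2/3}$, and set
\[
f^{(n)}=n^{-1/2}\sum_{j=1}^n\sum_{k\ge1}\1_{B_{j,k}\times B_{j,k}}.
\]
Then $\|f^{(n)}\|^2=\sum_kk^{-4/3}$ and $\kappa(f^{(n)})^2=n^{-1}\sum_kk^{-4/3}$. Theorem \ref{T:CLT} thus applies to $I_2(f^{(n)})$, with rate $n^{-1/2}$. Assumption C of \cite{PZ} would require the finiteness of
\[
\int_Z\Big(\int_Zf^{(n)}(z,x)^4\,\mu(dx)\Big)^{1/2}\mu(dz)=\sum_{k\ge1}\frac1k,
\]
so it fails for every $n$.

\section{Appendix: the Malliavin operators}

We recall where (\ref{iso})--(\ref{poinc}) come from. The isometry (\ref{iso}) is proved in \cite[Section 3]{Last}. By \cite[Theorems 2.1 and 4.1]{Last}, every $H\in L^2(\p)$ has an expansion $H=\sum_{k\ge0}I_k(h_k)$, with $h_k=\E D^kH/k!$, and
\begin{equation}\label{fock}
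\E H^2=\sum_{k\ge0}k!\,\|h_k\|^2=\sum_{k\ge0}\frac1{k!}\,\|\E D^kH\|^2.
\end{equation}
By \cite[Theorem 5.1]{Last}, $\nn{DH}$ is finite if and only if $\sum_kk\,k!\,\|h_k\|^2$ is finite, and in that case
\[
D_zH=\sum_{k\ge1}k\,I_{k-1}(h_k(z,\cdot)),\qquad\nn{DH}^2=\sum_{k\ge1}k\,k!\,\|h_k\|^2.
\]
Iterating the first formula gives (\ref{der}). For centered $G=\sum_{k\ge1}I_k(g_k)$, one defines $L^{-1}G=-\sum_{k\ge1}I_k(g_k)/k$. Both sides of (\ref{ibp}) then equal $\sum_{k\ge1}k!\langle h_k,g_k\rangle$.

For $H\in L^2(\p)$, inequality (\ref{poinc}) follows by comparing the series for $\Var H$ and $\nn{DH}^2$. For $H\in L^1(\p)$, apply it to $H_n=(H\wedge n)\vee(-n)$, note that $|DH_n|\le|DH|$, and use Fatou's lemma. This version is also stated in \cite[Proposition 2.5]{LPS}.

\end{document}
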